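\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{defiprop}[thm]{Definition/Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\DPois}{\mathcal{DP}ois}
\newcommand{\DLie}{\mathcal{DL}ie}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\Def}{\mathsf{Def}}
\newcommand{\Der}{\mathsf{Der}}
\newcommand{\Bare}{\mathsf{Bare}}
\newcommand{\Hair}{\mathsf{Hair}}
\newcommand{\Rib}{\mathsf{Rib}}
\newcommand{\Univ}{\mathsf{Univ}}
\newcommand{\scrA}{\mathscr{A}}

\title{Double Poisson structures and moduli spaces of curves}
\author{Claude}
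\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the cohomology of the deformation complex of the properad $\DPois$ of double Poisson algebras. Apart from an explicit part given by trees, it is the homology of the moduli spaces $\M_{g,1}$ of pointed curves of all genera. For pre-Calabi--Yau algebras, the moduli spaces with any number of points appear. It follows that $\DPois$ has no derivations other than rescalings, but has exponentially many infinitesimal deformations. In the other direction, Leray's theorem that $\DPois$ is Koszul gives an exponential upper bound for the Betti numbers of $\M_g$ at any fixed distance from the virtual cohomological dimension.
\end{abstract}

\maketitle

\section*{Introduction}

A double Poisson bracket on an associative algebra, in the sense of Van den Bergh \cite{VdB08}, induces Poisson brackets on all its representation schemes. Leray proved that the properad $\DPois$ which governs these structures is Koszul \cite{Ler20}, and proposed to study their cohomology by means of the deformation complexes of Merkulov and Vallette \cite{MV09}. The basic complex of this kind is the deformation complex $\Def$ of $\DPois$ itself. Its cohomology in degrees $0$ and $1$ consists of the infinitesimal symmetries and deformations of the notion of double Poisson algebra. In any degree, its classes give natural classes in the cohomology of every double Poisson algebra.

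In the commutative case, Willwacher identified the corresponding complex with the graph complex of Kontsevich \cite{Wil15}. This accounts for the deformation of Poisson algebras into associative algebras, and for the action of the Grothendieck--Teichm\"uller Lie algebra on homotopy Gerstenhaber algebras. We prove the noncommutative counterpart of this theorem. A composite of products and double brackets is drawn as a graph, and its number of loops gives a grading $\Def=\bigoplus_{\ell\geqslant0}\Def_\ell$.

\begin{thm*}[see Theorem \ref{thm:main}]
The complex $\Def_\ell$ is acyclic for odd $\ell$. For all $g\geqslant1$ and all $i$,
\[
H^i(\Def_{2g})\cong H_{4g-3-i}(\M_{g,1}).
\]
The cohomology of $\Def_0$ has dimension $2$ in degree $0$, dimension $1$ in each positive even degree, and vanishes otherwise.
\end{thm*}

The integer $4g-3$ is the virtual cohomological dimension of $\M_{g,1}$ \cite{Har86}, so the low degrees of $\Def$ see the top degrees of the moduli space. Known results on these degrees then settle the first two questions about $\DPois$.

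\begin{thm*}[see Corollary \ref{cor:rigid}]
The only derivations of $\DPois$ are the rescalings of the product and of the bracket. The space of first-order deformations of $\DPois$ is $\bigoplus_{g\geqslant1}H_{4g-4}(\M_{g,1})$, and its summands grow exponentially with $g$.
\end{thm*}

Pre-Calabi--Yau algebras \cite{KTV21} are the other standard form of derived noncommutative Poisson structures, see \cite{LV22}. Their universal cochains form a complex which splits according to a topological type $(g,p)$.

\begin{thm*}[see Theorem \ref{thm:pcy}]
For $2g+p\geqslant2$, the cohomology in degree $i$ of the complex of universal cochains of pre-Calabi--Yau algebras of type $(g,p)$ is $H_{4g-3+2p-i}(\M_{g,1+p}/\Sy_p)$.
\end{thm*}

The first theorem can also be read from right to left. Since $\DPois$ is Koszul, a cochain of degree $i$ only involves operations with $i+2$ inputs, whatever the genus. For instance, $H_{4g-4}(\M_{g,1})$ is computed by linear equations in Leray's algebras $\scrA(\DLie,n)$ with $n\leqslant4$, just as the Grothendieck--Teichm\"uller Lie algebra is defined by equations for chord diagrams on at most four strands. These algebras have exponential growth, whereas the number of ribbon graphs in the same degrees is factorial in $g$.

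\begin{thm*}[see Theorem \ref{thm:betti}]
For all $g\geqslant2$ and $i\geqslant0$,
\[
\dim H^{4g-5-i}(\M_g)\leqslant (i+2)(2i+2)^{2i+2}\,(i+1)^{2g}.
\]
\end{thm*}

Church, Farb and Putman conjectured that these groups vanish for fixed $i$ and large $g$ \cite{CFP14}. Chan, Galatius and Payne disproved this by an exponential lower bound for $i=1$ \cite{CGP21}. The growth of $H^{4g-6}(\M_g)$ is therefore exactly exponential.

The closest earlier work is that of Merkulov, who studied oriented ribbon graphs in \cite{Mer25} and, in \cite{Mer26}, used the cohomology of moduli spaces of curves to study the deformation complex of the properad of pre-Calabi--Yau algebras. To our knowledge, the cohomology of $\Def$ had not been determined. Our general plan follows the one of Merkulov and Willwacher for Lie bialgebras \cite{MW18}. The passage from oriented to unoriented graphs adapts the spanning forests of \v{Z}ivkovi\'c \cite{Ziv20,AWZ20}; see \cite{KTV21,Mer25} for related results on ribbon graphs. The new difficulty is that a derivation carries a cyclic order of its legs which has nothing to do with the ribbon structure of its graph. It is dealt with in Section \ref{sect:inputs}. Finally, B\"odigheimer's slit domains give small complexes for surfaces with boundary \cite{ABE08,Vis11}, which appear to be closely related to the part of $\Def$ with one output. A bound like the one above can probably be extracted from them as well, but we have not seen it stated.

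We compute cohomology groups only. We do not identify the Lie bracket on them, and we do not decide which first-order deformations extend to all orders.

\subsection*{Organization of the paper}
Section \ref{sect:recollections} describes the deformation complex by graphs. We then simplify these graphs in three steps: we remove their inputs in Section \ref{sect:inputs}, the directions of their edges in Section \ref{sect:directions}, and their outputs in Section \ref{sect:main}, where the main theorem is proved. Section \ref{sect:pcy} treats pre-Calabi--Yau algebras and Section \ref{sect:applications} contains the applications. Two verifications of signs are left to the appendix.

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notations}
The ground field $k$ has characteristic zero, and all homology has coefficients in $k$. Differentials have degree $+1$. The group $\Sy_p$ acts on $\M_{g,1+p}$ by permuting the last $p$ points.

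We use two standard facts without comment. A morphism of complete filtered complexes is a quasi-isomorphism if its associated graded is one. Coinvariants under a finite group are exact, so that when a summand of a graph complex is indexed by a fixed graph, we may label the half-edges of that graph.

\section{Recollections on the properad $\DPois$}\label{sect:recollections}

\subsection{Double Poisson algebras}
A \emph{double Poisson algebra} is an associative algebra $A$, not necessarily unital, with a map $r:A\otimes A\to A\otimes A$ which is a derivation in its second argument for the outer bimodule structure, and which satisfies
\[
r_{21}=-r_{12},\qquad r_{12}r_{23}+r_{23}r_{31}+r_{31}r_{12}=0 .
\]
These are the algebras over a properad $\DPois$, concentrated in degree $0$. An operation with $m$ outputs made of $b$ brackets and some products is drawn as a graph with $b-m+1$ loops. This \emph{loop order} is a grading of $\DPois$.

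\subsection{Graphs}

\begin{defi}[Corolla]
A \emph{corolla} is a finite cyclically ordered set of legs, each of which is an input or an output. A \emph{corner} is a pair of consecutive legs. It is a \emph{source corner} if both legs are outputs. A corolla is \emph{admissible} if it has at least one output, at least two inputs, and no source corner.
\end{defi}

A \emph{flow graph} is a connected graph without directed cycles, obtained from finitely many corollas, its \emph{vertices}, by joining some outputs to some inputs. The joined pairs are its \emph{edges} and the remaining legs are its \emph{hairs}. An \emph{orientation} of a flow graph is an ordering of its edges; an odd reordering changes the sign of the graph.

The cyclic orders thicken a graph to an oriented surface. Its boundary runs once through each corner and once along each side of each edge, and it carries the hairs in a definite \emph{boundary order}. The graph has \emph{type} $(g,p)$ if this surface has genus $g$ and $p+1$ boundary components. Its loop order is then $\ell=2g+p$.

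A \emph{splitting} of a vertex cuts its legs into two intervals and places them on two vertices joined by a new edge. A \emph{grafting} attaches a new corolla to the graph by one new edge. Neither changes the type. In both cases we orient the result by putting the new edge first. Note that contracting an edge between two admissible corollas gives an admissible corolla.

\subsection{The deformation complex}

\begin{thm}[{Leray \cite{Ler20}, Leray--Vallette \cite{LV22}}]\label{thm:koszul}
The properad $\DPois$ is Koszul. Its minimal model $\DPois_\infty\xrightarrow{\sim}\DPois$ is freely generated by the admissible corollas, a corolla with $n$ inputs having degree $2-n$. The differential of a corolla is the sum of its splittings into two admissible corollas.
\end{thm}

The signs are those of the necklace Lie algebra \cite{LV22}. After suspension of the underlying complex, a corolla is the product of a symbol of degree $2$ and of one symbol of degree $-1$ for each output, and a splitting puts the symbol of the new edge in front.

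\begin{defi}[Deformation complex, see \cite{MV09}]
We denote by $\Def$ the complex of derivations from $\DPois_\infty$ to $\DPois$, and by $\Def_\ell$ its summand which raises the loop order by $\ell$. We denote by $\Der_\ell$ the complex of derivations of $\DPois_\infty$ which raise the loop order by $\ell$.
\end{defi}

Thus an element of $\Def$ of degree $i$ assigns equivariantly an operation of $\DPois$ to each admissible corolla with $i+2$ inputs. The projection $\Der_\ell\to\Def_\ell$ is a quasi-isomorphism, by Theorem \ref{thm:koszul} and the filtration by the number of inputs.

A derivation is determined by its values on the generators. Hence $\Der_\ell$ consists of the infinite linear combinations of pairs $(\Gamma,\alpha)$, where
\begin{itemize}
\item $\Gamma$ is an oriented flow graph of loop order $\ell$ with admissible vertices;
\item $\alpha$ is \emph{any} cyclic order on the hairs of $\Gamma$ which makes them an admissible corolla.
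\end{itemize}
The symbols of the output hairs of $\Gamma$ and of $\alpha$ cancel, which is why only the edges are ordered. If $\Gamma$ has $v$ vertices, the degree of the pair is $v-1-\ell$. The differential is
\begin{equation}\label{eq:d}
d=\sum(\text{splittings})-\sum(\text{graftings of a corolla on a hair}),
\end{equation}
where all corollas are admissible. A grafting replaces the hair by the remaining legs of the new corolla, in $\alpha$ as well as in the boundary order. The complex $\Der_\ell$ is the direct sum of its parts $\Der_{g,p}$ of type $(g,p)$, with $2g+p=\ell$.

\subsection{Ribbon graphs}\label{subsect:ribbon}
We also need graphs whose edges have no prescribed direction. A \emph{ribbon graph} will be connected, with all vertices at least trivalent, and with a distinguished \emph{outer} boundary component which carries all its hairs. An \emph{orientation} of a ribbon graph is an ordering of the set of its vertices and hairs, together with a direction of each edge. A transposition, or the reversal of an edge, changes the sign. In a splitting, one of the two vertices keeps the place of the old one, the other is put first, and the new edge is directed from the latter to the former. This does not depend on the choice between the two.

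Let $\Rib_{g,p}$ be spanned by the oriented ribbon graphs of type $(g,p)$ without hairs. Its differential is the sum of the splittings.

\begin{thm}[{see \cite{Har86,Pen88,Kon93,CV03}}]\label{thm:ribbon}
For $2g+p\geqslant2$, the cohomology of $\Rib_{g,p}$ at the graphs with $v$ vertices is $H_{4g+2p-2-v}(\M_{g,1+p}/\Sy_p)$.
\end{thm}

We recall how the conventions match. A graph $G$ with $v$ vertices indexes an orbicell of dimension $v-1+2g+p$ in $(\M_{g,1+p}\times\mathbb{R}_{>0}^{1+p})/\Sy_p$. Our orientation differs from an orientation of this cell by $\det H_1(G)$. By the intersection form, this line is the sign representation of $\Sy_p$, which is also the orientation character of $\mathbb{R}_{>0}^{1+p}$. We therefore obtain $H_c^{v+2g-2}(\M_{g,1+p}/\Sy_p)$, and we apply Poincar\'e duality.

\section{Removing the inputs}\label{sect:inputs}

\subsection{Bare graphs}

\begin{defi}[Bare graph]
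A flow graph is \emph{bare} if it has no input hair and if each vertex has either at least two outputs, or one output and at least two inputs.
\end{defi}

A bare graph has at least one output hair. It also has a vertex without inputs, hence at least two source corners.

\begin{lem}\label{lem:source}
In a bare graph, every boundary component without hairs, and every boundary arc from a hair to the next one, contains a source corner.
\end{lem}
\begin{proof}
An arc between hairs starts against the flow and ends along the flow. A component without hairs runs in both directions, since there is no directed cycle. In both cases there is a corner where the boundary turns from going against the flow to going along it, and this is a source corner.
\end{proof}

\begin{defi}[The complex of bare graphs]
Let $\Bare_{g,p}$ be the space of infinite linear combinations of oriented bare graphs of type $(g,p)$ whose hairs all lie on one boundary component, called \emph{outer}. The degree is $v-1-\ell$. The differential $d$ is the sum of the splittings which give bare graphs, minus the sum of
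\begin{enumerate}
\item[(a)] the graftings on a hair of a corolla with one input and at least two outputs;
\item[(b)] the graftings of a corolla with no input and at least two outputs, one of which becomes a new input in an outer corner.
\end{enumerate}
\end{defi}

We relate these graphs to those of $\Der_\ell$. In a flow graph $\Gamma$ with admissible vertices, call an edge \emph{active} if it lies on a directed path starting at a vertex with at least two outputs. Call a vertex \emph{passive} if it has one output and at most one active input. The maximal subtrees without active edges whose leaves are input hairs are called \emph{antennas}; an antenna may be a single input hair. Deleting the antennas, and then erasing the remaining passive vertices, gives a bare graph of the same type, the \emph{skeleton} of $\Gamma$. The only exception occurs when all vertices of $\Gamma$ have one output. Then $\Gamma$ is a rooted tree and we say that its skeleton is empty.

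\begin{defiprop}\label{prop:psi}
For a graph $S$ in $\Bare_{g,0}$, let $\Psi(S)$ be the sum of all the ways of adding input hairs in the corners of $S$, with at least one in each source corner, the order $\alpha$ being the boundary order. Then $\Psi:\Bare_{g,0}\to\Der_{g,0}$ is injective and commutes with $d$.
\end{defiprop}
\begin{proof}
The order $\alpha$ is admissible by Lemma \ref{lem:source}, and injectivity is clear. A term of $d\Psi(S)$ has at most one passive vertex $w$. The terms which have one cancel in pairs, as follows.
\begin{itemize}
\item If all inputs of $w$ are hairs, the term arises once from a splitting and once from a grafting on an input hair.
\item If $w$ lies on a hair of $S$, the term arises once from a splitting and once from a grafting on that hair.
\item If $w$ lies on an edge of $S$, the term arises from a splitting at either end of this edge. The two orientations differ by the transposition of the two edges at $w$.
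\end{itemize}
In each case both terms do occur, because contractions of admissible corollas are admissible.

A term without passive vertex consists of a term of $dS$ together with input hairs in its corners, at least one in each source corner. Conversely each such datum arises exactly once: graftings on output hairs give (a), and graftings on input hairs give (b). The signs agree, since input hairs play no part in orientations.
\end{proof}

In particular $d^2=0$ on $\Bare_{g,0}$. The case $p>0$ of this identity follows in the same way from Section \ref{sect:pcy}.

\subsection{Graphs with a given skeleton}
Filter $\Der_\ell$ by the number $m$ of output hairs, and each graded piece by the number of vertices of the skeleton. The first filtration is complete. The second is finite, since there are finitely many bare graphs with given $m$ and $\ell$. The associated graded is a product of complexes $\Der_S$ indexed by the skeleta $S$. The differential of $\Der_S$ consists of the splittings which create a passive vertex and of the graftings of corollas with one output.

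Fix a non-empty bare graph $S$, with hairs on any boundary components, and label its half-edges. Put a \emph{mark} on the boundary at each source corner. The marks and the hairs of $S$ are called \emph{tokens}. A \emph{filling} of $S$ adds finitely many \emph{plain letters} on the boundary, and only records their cyclic positions with respect to the tokens. We write $\beta(u)$ for the element which follows a token or a plain letter $u$ along the boundary. Marks and plain letters are both called \emph{letters}, and we regard them as inputs.

\begin{defi}[The complex of fillings]
Let $W_S$ be spanned by the pairs consisting of a filling and of an admissible cyclic order $\alpha$ on its tokens and plain letters. It is graded by the number of letters. A \emph{gap} is an interval of $\alpha$ between two consecutive outputs. The differential is the total Hochschild differential with respect to the gaps. On a gap with $j$ letters, it is the alternating sum of the following $j+2$ operations:
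\begin{itemize}
\item insert a plain letter just after the output which opens the gap;
\item for $1\leqslant a\leqslant j$, double the $a$-th letter, by the rule $x\mapsto xx$ for a plain letter and $\hat x\mapsto\hat xx+x\hat x$ for a mark;
\item insert a plain letter just before the output which closes the gap.
\end{itemize}
Each insertion is made in $\alpha$ and in $\beta$ at the same time.
\end{defi}

\begin{lem}\label{lem:fillings}
Up to a shift of degrees, there is a quasi-isomorphism $\pi:\Der_S\to W_S$. Among the graphs without passive vertex, it sends the one with a hair in each source corner and no other input hair to the filling without plain letters, and the others to zero.
\end{lem}
\begin{proof}
We first fix $\alpha$ and compute the cohomology of the splittings alone. We undo the suspension, so that the corollas with one output are the usual operations of an $A_\infty$-algebra. Let $V$ be the vector space in degree $0$ spanned by the input legs of $\alpha$, let $F$ be the free non-unital associative algebra on $V$, and let $F^+=k\oplus F$. We take multilinear parts throughout.

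Filter by the number of antennas attached to the vertices of $S$. The associated graded is a sum of tensor products. Each such antenna gives a copy of the free $A_\infty$-algebra on $V$, whose cohomology is $F$. Each edge or hair of $S$, with the passive vertices on it and their antennas, gives the complex of planar trees with one distinguished leaf. Its cohomology is $F^+\otimes F^+$, with one factor for each side of the edge.

The next differential multiplies two neighbouring antennas of a corner, or moves the first or last antenna of a corner to the adjacent side. So a corner, with its two adjacent sides, gives the bar construction
\[
B=\bigoplus_{j\geqslant0}F^+\otimes(sF)^{\otimes j}\otimes F^+ ,
\]
and a source corner gives its quotient $\overline B$ where $j\geqslant1$. The whole page is the tensor product of these complexes over $F^+$ along the boundary of $S$. This product is cyclic on the components without hairs.

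Now $B$ is a free resolution of the bimodule $F^+$. Up to a shift, $\overline B$ is a free resolution of
\[
\ker(F^+\otimes F^+\to F^+)\cong F^+\otimes V\otimes F^+,
\]
the space of words with one marked letter. The augmentation sends a single antenna to the sum of the ways of marking one of its letters. This last bimodule is free, and each cyclic tensor product contains it by Lemma \ref{lem:source}. The cohomology is therefore concentrated in a single degree, and has as a basis the fillings whose letters are labelled by the inputs of $\alpha$.

This degree is the largest one for the given $S$ and $\alpha$. It is attained by the graphs whose passive vertices all have two inputs, which have one antenna in each source corner of $S$ and none in the other corners. Let $\pi$ send such a graph to its class, and all other graphs to zero. A grafting gives a graph of largest degree only when a corolla with two inputs is grafted on a graph of largest degree. These graftings precompose with the product at an input or multiply at an output, so they induce the Hochschild differential. Hence $\pi$ is a morphism of complexes, and the filtration by the number of inputs shows that it is a quasi-isomorphism.
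\end{proof}

\begin{lem}\label{lem:runs}
If $S$ has more than one boundary component, then $W_S$ is acyclic. Otherwise its cohomology is spanned by the non-zero class of the filling without plain letters, with $\alpha=\beta$.
\end{lem}
\begin{proof}
Say that there is a \emph{break} after $u$ if $\alpha(u)\neq\beta(u)$. The breaks cut the cycle $\alpha$ into \emph{blocks}. The tokens and the breaks together cut it into \emph{runs} of plain letters. A run between two breaks is non-empty, and the other runs may be empty. The differential only increases the length of one run. So $W_S$ splits according to the \emph{pattern}, which is what remains when the lengths of the runs are forgotten.

Disregard admissibility for a moment. The summand of a pattern is then a tensor product over the runs. The factor of a run has a basis $(e_j)$ indexed by its length. Each of its $j$ letters can be doubled, and each adjacent token can emit a letter into it. These operations all give $e_{j+1}$, with alternating signs, and we obtain the following table.
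\[
\begin{array}{l|c|c|c|c}
\text{ends of the run}&\text{lengths}&\text{number of terms}&de_j\neq0\text{ for}&\text{cohomology}\\ \hline
\text{two tokens}&j\geqslant0&j+2&j\text{ odd}&k\,e_0\\
\text{a token and a break}&j\geqslant0&j+1&j\text{ even}&0\\
\text{two breaks}&j\geqslant1&j&j\text{ odd}&0
\end{array}
\]
There are at least two marks, so admissibility only requires that no gap be empty. This places no condition on a run which lies between two breaks, or between a mark and a break. If the pattern has such a run, its summand has an acyclic tensor factor.

We claim that every pattern with a break has such a run. Otherwise every block contains a token, and its first and last tokens are hairs. The boundary $\beta$ leads from the end of a block to the beginning of a block. It would thus go from a hair to a hair without meeting a mark, against Lemma \ref{lem:source}.

There remains the pattern without breaks, for which $\alpha=\beta$. It exists exactly when $S$ has one boundary component, since every component carries a token. Each of its gaps contains a mark, so admissibility is automatic, and the first line of the table applies to all its runs.
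\end{proof}

Let $\chi\in\Der_{0,0}$ be the derivation which multiplies a generator with $n$ inputs and $m$ outputs by $n-m$. It is a cocycle, and it rescales the product.

\begin{thm}\label{thm:inputs}
The complex $\Der_{g,p}$ is acyclic for $p\geqslant1$. The morphism $\Psi:\Bare_{g,0}\to\Der_{g,0}$ is a quasi-isomorphism for $g\geqslant1$, and so is $k\chi\oplus\Bare_{0,0}\to\Der_{0,0}$.
\end{thm}
\begin{proof}
Filter $\Bare_{g,0}$ by the number of hairs and then by the number of vertices. The associated graded has zero differential. For a non-empty skeleton $S$, Lemmas \ref{lem:fillings} and \ref{lem:runs} show that $\Der_S$ is acyclic if $p\geqslant1$, and that its cohomology has $\Psi(S)$ as a basis if $p=0$.

The empty skeleton gives the complex of derivations of the $A_\infty$ operad. The same two lemmas apply to it, with the output as only token and with at least two plain letters. Two distinct cyclic orders have at least three breaks, so a pattern with a break has two runs between breaks, and it is acyclic. The pattern without breaks has a single run, of length $j\geqslant2$. Its cohomology is $k\,e_2$, and $e_2$ is the image of the leading term of $\chi$.
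\end{proof}

\section{Removing the directions}\label{sect:directions}

In this section, either $2g+p\geqslant2$ or $g=p=0$.

\begin{defi}[The complex of hairy ribbon graphs]
Let $\Hair^+_{g,p}$ be spanned by the oriented ribbon graphs of type $(g,p)$ with any number of hairs. A graph with $v$ vertices and $m$ hairs has degree $v+m-2$. The differential is the sum of the splittings, minus the sum of the ways of adding a hair in an outer corner, the new hair being put first. Let $\Hair_{g,p}$ be the subcomplex of graphs with at least one hair. To $\Hair_{0,0}$ we add a cocycle $\gamma$ of degree $0$, which stands for a line with two hairs and no vertex.
\end{defi}

The identity $d^2=0$ is checked in the appendix. These complexes are finite-dimensional in each degree.

A bare graph has no univalent vertex. Its bivalent vertices have two outputs, so no two of them are adjacent. Let $c$ be the bare graph which consists of one such vertex. For any other graph $S$ of $\Bare_{g,p}$, erasing the bivalent vertices and the directions gives a ribbon graph $G$ with hairs.

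To recover $S$, call \emph{arrow} of $G$ an edge with a direction, or a hair directed outwards. A set $O$ of arrows is \emph{good} if it contains no directed cycle and if every vertex is the tail of some arrow of $O$. In particular, $O$ contains no loop and at most one direction of each edge. Let $S(G,O)$ be obtained by directing the edges and hairs of $O$, and by putting a bivalent vertex on each other edge or hair. The graphs of $\Bare_{g,p}$ other than $c$ are exactly the graphs $S(G,O)$ with $O$ good. We call $O$ a \emph{forest} if every vertex is the tail of exactly one of its arrows.

Let $O$ be a forest. We turn an ordering of the edges of $S(G,O)$ into an orientation of $G$ as follows.
\begin{enumerate}
\item An edge which belongs to $O$ is replaced in the ordering by its tail, and keeps its direction.
\item A hair not in $O$ gives one edge of $S(G,O)$, which is replaced by this hair.
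\item An edge not in $O$ gives two edges $e,e'$ of $S(G,O)$. We make them adjacent, in this order, and delete them. We direct the edge of $G$ from the head of $e$ to the head of $e'$.
\item For each hair $h\in O$, with tail $u$, we append the pair $u,h$.
\end{enumerate}

\begin{defiprop}\label{prop:q}
Set $q(c)=\gamma$. Set $q(S(G,O))=G$, with the above orientation, if $O$ is a forest, and $q(S(G,O))=0$ otherwise. Then $q:\Bare_{g,p}\to\Hair_{g,p}$ is a morphism of complexes.
\end{defiprop}
\begin{proof}
Let $G$ have $v$ vertices and $m$ hairs. It has $v-1+\ell$ edges, and a forest has $v$ arrows. So $S(G,O)$ has $v+(\ell-1+m)$ vertices, and its degree is $v+m-2$, as required.

Call $|O|-v$ the \emph{excess}. The terms of $dS(G,O)$ are of four kinds.
\begin{enumerate}
\item A bivalent vertex is split off. This deletes an arrow from $O$ and lowers the excess by one. It gives forests only if one vertex is the tail of two arrows and all others of one. There are then two terms, and their images cancel, see the appendix.
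\item A vertex of $G$ is split into two vertices which are at least trivalent. This preserves the excess. If $O$ is a forest, each splitting of $G$ occurs exactly once, with the new edge directed towards the vertex which carries the old output. Its tail is put first, which is the convention of Section \ref{subsect:ribbon}.
\item The corolla $c$ is grafted in an outer corner of $G$. This preserves the excess and adds a hair, which is put first, with a minus sign.
\item Any other grafting creates a vertex of valence at least three with at least two outputs. Such terms are killed by $q$.
\end{enumerate}
The second and third kinds give the differential of $\Hair_{g,p}$. All the terms of $dc$ are of the fourth kind.
\end{proof}

\begin{thm}\label{thm:directions}
The morphism $q$ is a quasi-isomorphism.
\end{thm}
\begin{proof}
Filter by the number of hairs, and then by the number of vertices of $G$. The associated graded of $\Hair_{g,p}$ has zero differential. That of $\Bare_{g,p}$ is the product of $k\,c$, when $g=p=0$, and of complexes $C(G)$. The complex $C(G)$ is spanned by the good sets $O$, and its differential deletes one arrow in all the ways which give a good set. Since $q$ sends each forest to $\pm G$, it suffices to show that the cohomology of $C(G)$ is one-dimensional and spanned by a forest.

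We prove this for any graph $G$ each of whose components has a hair, by induction on the number of vertices. The empty graph is trivial. Let $h$ be a hair at a vertex $u$. The sets $O$ in which $h$ is the only arrow with tail $u$ span a subcomplex. In the quotient, $u$ is always the tail of another arrow, so $h$ can be added or deleted freely. The quotient is thus the cone of an isomorphism, and it is acyclic.

In the subcomplex, no directed cycle can pass through $u$. Let $G'$ be obtained by deleting $u$ with its hairs and loops, and by turning each other edge at $u$ into a hair at its other end. The subcomplex is isomorphic to $C(G')$, and forests correspond to forests. Each component of $G'$ has a hair, so the induction hypothesis applies.
\end{proof}

\section{The cohomology of the deformation complex}\label{sect:main}

\begin{prop}\label{prop:outputs}
For $2g+p\geqslant2$, we have
\[
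H^i(\Hair_{g,p})\cong H_{4g-3+2p-i}(\M_{g,1+p}/\Sy_p).
\]
The cohomology of $\Hair_{0,0}$ is one-dimensional in each even degree $i\geqslant0$, and zero in the other degrees.
\end{prop}
\begin{proof}
Filter $\Hair^+_{g,p}$ by the number of vertices. The differential of the associated graded only adds hairs. This complex splits according to the graph $G_0$ obtained by erasing the hairs, which may have vertices of valence less than three. Each summand is a tensor product over the vertices of $G_0$.

An outer corner of $G_0$ which contains $j$ hairs offers $j+1$ places to a new one, with alternating signs. It gives a complex $K$ with basis $(e_j)_{j\geqslant0}$, in which $de_j\neq0$ exactly when $j$ is even. Both $K$ and its subcomplex $K_{\geqslant2}$ are acyclic. The factor of a univalent vertex of $G_0$ is $K_{\geqslant2}$. The factor of a vertex which is at least trivalent and has an outer corner is a positive tensor power of $K$. So the summand is acyclic, unless $G_0$ is a point or the outer boundary only meets bivalent vertices. In the latter case $G_0$ is a circle.

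If $2g+p\geqslant2$, it follows that $\Hair^+_{g,p}$ is acyclic. Its quotient by $\Hair_{g,p}$ is $\Rib_{g,p}$, with the graphs with $v$ vertices in degree $v-2$. Hence $H^i(\Hair_{g,p})$ is the cohomology of $\Rib_{g,p}$ at $v=i+1$, and we conclude by Theorem \ref{thm:ribbon}.

If $g=p=0$, there remain $\gamma$ and the graphs with one vertex and $m\geqslant3$ hairs. Such a graph has degree $m-1$. It vanishes exactly when $m$ is even, since a rotation is then an odd permutation of the hairs. All remaining classes have even degree, so they all survive.
\end{proof}

\begin{thm}\label{thm:main}
The complex $\Def_\ell$ is acyclic for odd $\ell$. For $g\geqslant1$, we have
\[
H^i(\Def_{2g})\cong H_{4g-3-i}(\M_{g,1}).
\]
The space $H^i(\Def_0)$ has dimension $2$ for $i=0$, dimension $1$ for even $i>0$, and is zero otherwise.
\end{thm}
\begin{proof}
By Theorem \ref{thm:inputs}, only the type $p=0$ contributes to $\Der_\ell$, and it forces $\ell=2g$. For $g\geqslant1$, Theorems \ref{thm:koszul}, \ref{thm:inputs} and \ref{thm:directions} give quasi-isomorphisms
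\[
\Def_{2g}\longleftarrow\Der_{2g}\xleftarrow{\ \Psi\ }\Bare_{g,0}\xrightarrow{\ q\ }\Hair_{g,0}.
\]
The same holds for $g=0$ after adding $k\chi$ to the last two terms. We conclude by Proposition \ref{prop:outputs}.
\end{proof}

\section{Pre-Calabi--Yau algebras}\label{sect:pcy}

A pre-Calabi--Yau structure has one operation for each corolla with at least two outputs, or with one output and at least two inputs. Source corners are now allowed. These corollas generate a dg properad, whose differential is the sum of the splittings, with the signs of Section \ref{sect:recollections}; see \cite{KTV21,LV22}. The cohomology of a pre-Calabi--Yau algebra is computed by its higher cyclic Hochschild complex, which has one component for each corolla with at least one output. We consider the cochains of this complex which are given by properadic formulas.

\begin{defi}[Universal cochains]
Let $\Univ_{g,p}$ be the space of infinite linear combinations of pairs $(\Gamma,\alpha)$. Here $\Gamma$ is an oriented flow graph of type $(g,p)$ whose vertices are pre-Calabi--Yau corollas, and $\alpha$ is any cyclic order on its hairs. The degree is $v-1-\ell$, and the differential is given by \eqref{eq:d} for pre-Calabi--Yau corollas.
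\end{defi}

The derivations of the pre-Calabi--Yau properad form the subcomplex obtained by leaving out the pairs with one output and at most one input.

\begin{thm}\label{thm:pcy}
For $2g+p\geqslant2$, we have $H^i(\Univ_{g,p})\cong H_{4g-3+2p-i}(\M_{g,1+p}/\Sy_p)$.
\end{thm}
\begin{proof}
For $S$ in $\Bare_{g,p}$, let $\Psi(S)$ be the sum of all the ways of adding input hairs in the outer corners of $S$, with no condition on source corners, and with $\alpha$ the boundary order. The proof of Proposition \ref{prop:psi} shows that $\Psi:\Bare_{g,p}\to\Univ_{g,p}$ is injective and commutes with $d$. By Theorem \ref{thm:directions} and Proposition \ref{prop:outputs}, it suffices to show that $\Psi$ is a quasi-isomorphism.

As in Section \ref{sect:inputs}, we reduce to the graphs with a fixed labelled skeleton $S$, which is non-empty. Every corner now contributes the full bar construction $B$. Choose one corner on each boundary component of $S$ without hairs. The graphs with no antenna in a chosen corner form a subcomplex. These subcomplexes define a finite filtration. In each graded piece, every component without hairs is either \emph{cut}, if its chosen corner has no antenna, or \emph{marked}, if this corner contributes $\overline B$.

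The proof of Lemma \ref{lem:fillings} applies to each graded piece. The tokens are now the hairs of $S$ and one mark on each marked component. A cut component carries a linear word of plain letters, and we count its two ends as breaks. No condition is imposed on $\alpha$. So the table in the proof of Lemma \ref{lem:runs} applies to all runs, and every pattern with a break is acyclic.

A pattern without breaks has all its tokens and letters on one boundary component, which contains the hairs of $S$. It exists only if $S$ belongs to $\Bare_{g,p}$, and only in the piece where all the other components are cut. This piece is a subcomplex and contains $\Psi(S)$. The cohomology of the pattern is spanned by the filling without letters, which is the image of $\Psi(S)$.
\end{proof}

\section{Applications}\label{sect:applications}

\subsection{Symmetries and deformations}
We use the following results on moduli spaces.
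\begin{itemize}
\item The group $H_j(\M_{g,1})$ vanishes for $j>4g-3$ \cite{Har86} and for $j=4g-3$ \cite{CFP12,MSS13}.
\item Let $\beta_0\approx1.3247$ be the real root of $t^3-t-1$. For every $1<b<\beta_0$, we have $\dim H^{4g-6}(\M_g)\geqslant b^g$ when $g$ is large \cite{CGP21}.
\item For $g\geqslant2$, the pullback $x\mapsto x'$ from $H^j(\M_g)$ to $H^j(\M_{g,1})$ is injective, and so is the map $x\mapsto\psi\,x'$ to $H^{j+2}(\M_{g,1})$. Indeed, the cotangent class $\psi$ has degree $2g-2$ on the fibres.
\end{itemize}

The complex $\Def$ starts in degree $0$, and its cocycles of degree $0$ are the derivations of $\DPois$. A cocycle of degree $1$ is a first-order correction of the associativity, derivation and double Jacobi relations which gives a flat deformation of $\DPois$. The coboundaries come from changes of generators. Theorem \ref{thm:main} therefore gives the following.

\begin{cor}\label{cor:rigid}
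Every derivation of $\DPois$ is a linear combination of the rescalings of the product and of the bracket. The space of first-order deformations of $\DPois$ is
\[
\bigoplus_{g\geqslant1}H_{4g-4}(\M_{g,1}).
\]
Its summand $g=1$ is one-dimensional. For $1<b<\beta_0$ and $g$ large, its summand of index $g$ has dimension at least $b^g$.
\end{cor}

\begin{rem}
A homotopy double Poisson structure on $A$ is a morphism from $\DPois_\infty$ to the endomorphism properad of $A$. Composition with it sends $\Der_\ell$ to the deformation complex of $A$. In this way, every homology class of every $\M_{g,1}$ defines a characteristic class in the cohomology of $A$.
\end{rem}

Homotopy double Poisson algebras with a bracket of degree $\delta$ are obtained by giving the degree $2-\delta$ to the symbol of a vertex and the degree $\delta-1$ to the symbol of an output. The case $\delta=-1$ is that of the double Gerstenhaber algebras of \cite{VdB08}.

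\begin{cor}
For a bracket of degree $\delta$, the cohomology in degree $i$ of the derivations of loop order $\ell>0$ is zero if $\ell$ is odd, and is $H_{4g-3-i+2g\delta}(\M_{g,1})$ if $\ell=2g$. It vanishes for $i=0$ and $i=1$ unless $\delta\in\{0,-1\}$. For $\delta=-1$, it is non-zero for $i=0$ and $g=4$, and for $i=1$ and all $g\geqslant2$.
\end{cor}
\begin{proof}
The degree of a graph $\Gamma$ increases by $\delta\ell$. If $\delta$ is odd, its vertices are ordered instead of its edges, which multiplies its orientation line by $\det H_1(\Gamma)$. For $p=0$, this line is trivialized by the intersection form, compatibly with splittings and graftings. For $p\geqslant1$, it is constant on the graphs with a given labelled skeleton, so that the proof of acyclicity is unchanged. This gives the formula, and the vanishing follows from \cite{Har86}. For $\delta=-1$, we use that $H^5(\M_4)\neq0$ \cite{Tom05}, and that $\kappa_{g-2}\neq0$ in $H^{2g-4}(\M_g)$ \cite{Fab99}.
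\end{proof}

\subsection{Betti numbers of moduli spaces}
Following \cite{Ler20}, let $\scrA(\DLie,n)$ be the algebra generated by elements $x_{ab}=-x_{ba}$, for distinct $a,b\in\{1,\dots,n\}$, with the relations
\[
x_{ab}x_{bc}+x_{bc}x_{ca}+x_{ca}x_{ab}=0,\qquad x_{ab}x_{cd}=x_{cd}x_{ab}
\]
for distinct indices. The element $x_{ab}$ stands for the bracket applied to the tensor factors $a$ and $b$.

\begin{lem}\label{lem:growth}
Put $s=n-1$. The part of weight $w$ of $\scrA(\DLie,n)$ has dimension at most $s^{w+s}/s!$.
\end{lem}
\begin{proof}
Let $T$ be the subalgebra generated by the $s$ elements $x_{an}$. For distinct $a,b<n$, we have $x_{ab}x_{bn}=x_{bn}x_{an}+x_{an}x_{ab}$. Together with the commutation relations, this gives $x_{ab}T\subset T+Tx_{ab}$, by induction on the length of words. Hence $\scrA(\DLie,n)=T\cdot\scrA(\DLie,n-1)$, and the Hilbert series is bounded coefficientwise by $\prod_{j=1}^s(1-jt)^{-1}$. The coefficient of $t^w$ in this product is the number of partitions of a set with $w+s$ elements into $s$ blocks, which is at most $s^{w+s}/s!$.
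\end{proof}

\begin{thm}\label{thm:betti}
For all $g\geqslant2$ and $i\geqslant0$, we have
\[
\dim H^{4g-5-i}(\M_g)\leqslant\dim H^{4g-3-i}(\M_{g,1})\leqslant(i+2)(2i+2)^{2i+2}\,(i+1)^{2g}.
\]
In particular, for $1<b<\beta_0$ and $g$ large,
\[
b^g\leqslant\dim H^{4g-6}(\M_g)\leqslant768\cdot4^g .
\]
\end{thm}
\begin{proof}
The first inequality is given by $x\mapsto\psi\,x'$. By Theorem \ref{thm:main}, it remains to bound the dimension of $\Def_{2g}$ in degree $i$. Put $n=i+2$ and $s=n-1$. Up to isomorphism, there are at most $\binom{s}{m-1}$ admissible corollas with $n$ inputs and $m$ outputs, where $1\leqslant m\leqslant n$. On such a corolla, a cochain of loop order $2g$ takes a value with $2g+m-1$ brackets.

By the derivation rule, the operations of $\DPois$ are spanned by those which apply all their brackets before any product. Such an operation is an element of $\scrA(\DLie,n)$, followed by one of the $n!\binom{s}{m-1}$ ways of multiplying the $n$ factors into $m$ non-empty words. By Lemma \ref{lem:growth}, the dimension is at most
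\[
\sum_{m=1}^{n}\binom{s}{m-1}^2\,n!\;\frac{s^{2g+m-1+s}}{s!}\leqslant n\,4^s\,s^{2s}\,s^{2g}.
\]
This is the announced bound. The last statement combines the case $i=1$ with \cite{CGP21}.
\end{proof}

\appendix

\section{Two verifications of signs}

We write an ordering as a wedge product, and $R$ for the part of it which does not change.

\subsection*{The differential of $\Hair^+_{g,p}$ has square zero}
The splittings alone form the usual differential of ribbon graphs. Two added hairs cancel by antisymmetry. A splitting and an added hair can be performed in either order, with opposite signs, except when the new hair $h$ ends up on a new trivalent vertex $w$. There are then two cases.

If $w$ lies on an edge directed from $u$ to $u'$, the graph arises from both ends, each time with the ordering $w\wedge h\wedge R$. The two edges at $w$ are $w\to u$ and $w\to u'$ in one term, and $u\to w$ and $w\to u'$ in the other. So the two terms cancel. If $w$ lies on a hair $h'$, the graph arises from the two sides of $h'$. The two terms differ by the exchange of $h$ and $h'$, so they also cancel.

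\subsection*{The cancellation in Proposition \ref{prop:q}}
Let $O$ be a good set in which one vertex $u$ is the tail of two arrows and every other vertex is the tail of one. Deleting one of these two arrows creates a bivalent vertex and a new edge $f$ with head $u$, which is put first. We compute the image under $q$ of the two resulting terms. In each case they give the same directions to the edges of $G$.
\begin{itemize}
\item The arrows are two edges $e,e'$, and the ordering is $e\wedge e'\wedge R$. Deleting $e$ gives $(f\wedge e)\wedge e'\wedge R$, which is sent to $u\wedge R$. Deleting $e'$ gives $-(f\wedge e')\wedge e\wedge R$, which is sent to $-u\wedge R$.
\item The arrows are an edge $e$ and a hair $h$, and the ordering is $e\wedge R$. Both deletions give $f\wedge e\wedge R$. This is sent to $h\wedge u\wedge R$ if $h$ is deleted, and to $u\wedge h\wedge R$ if $e$ is deleted.
\item The arrows are two hairs $h,h'$, and the ordering is $R$. Both deletions give $f\wedge R$. This is sent to $h\wedge u\wedge h'\wedge R$ if $h$ is deleted, and to $h'\wedge u\wedge h\wedge R$ if $h'$ is deleted.
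\end{itemize}
In all three cases the two images are opposite.

\end{document}
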